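# Exact Ground States of Two-Dimensional Toroidal Ising Spin Glasses in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching algorithms based on Kasteleyn cities yield exact ground states of two-dimensional Ising spin glasses only if one direction has free boundaries. We remove this restriction. For $N$ spins on a torus, we give randomized algorithms whose running time is $N^{11/8+\varepsilon}$ for symmetric $\pm J$ couplings, $N^{13/8+\varepsilon}$ for arbitrary $\pm J$ samples, and $N^{15/8+\varepsilon}$ for typical Gaussian samples. The method evaluates Kasteleyn's four Pfaffians as truncated power series. We prove that the number of terms needed is governed by a defect energy instead of the total energy. Real couplings are rounded to successively finer grids, and stiff bonds are frozen after each round. On every sample, the probability of a wrong answer is polynomially small.

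## I. Introduction

Fully periodic boundaries are the standard way to reduce finite-size effects in spin-glass studies. The fast exact ground-state methods in two dimensions do not cover them. Pardella and Liers [1] and Thomas and Middleton [2] reduce the problem to a perfect matching on Kasteleyn cities, but on a torus the optimum matching need not describe a spin configuration. Large toroidal samples are therefore treated heuristically [6, 7]. Exact results come from branch-and-cut [8] or from the complete partition function [10, 11].

In this work, we give exact algorithms for the $L\times L$ torus with $N=L^2$ spins. Let $\omega>2$ be any exponent such that $k\times k$ matrices over the field with three elements can be multiplied in $O(k^\omega)$ operations. One may take $\omega=2.372$ [20] and, by recent work, any $\omega>9/4$ [21]. We fix a constant $c>0$. The symbol $\tilde O$ hides logarithmic factors.

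**Theorem 1.** *For integer couplings with $|J_{ij}|\le W$, a randomized algorithm finds a ground state on the torus in time $\tilde O(WL^{\omega+1})$, with probability at least $1-N^{-c}$. If the magnitudes are arbitrary and the signs are independent fair coins, the same holds with time $\tilde O(WL^{\omega+1/2})$.*

**Theorem 2.** *There is a randomized algorithm for real couplings on the torus that, on every sample, returns a wrong answer with probability at most $N^{-c}$. For independent standard Gaussian couplings and any $\delta\in(0,1)$, it returns the ground state within time $\tilde O(L^{\omega+3/2}/\delta)$, with probability at least $1-\delta-N^{-c}$.*

| Couplings | Earlier Pfaffian methods | This work | Limit $\omega\to9/4$ |
|---|---|---|---|
| symmetric $\pm J$ | $L^{\omega+2}$ | $L^{\omega+1/2}$ | $N^{11/8}$ |
| integers bounded by $W$ | $WL^{\omega+2}$ | $WL^{\omega+1}$ | $WN^{13/8}$ |
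| Gaussian, fixed $\delta$ | $L^{\omega+4}$ | $L^{\omega+3/2}$ | $N^{15/8}$ |

The second column is our estimate for the known methods when they also use fast matrix multiplication (Section IV). For bounded $W$, all three new bounds are subquadratic in $N$ already with $\omega=2.372$. To our knowledge, no subquadratic bound was known on the torus for either distribution.

Sections II and III fix the model and the tools. Section IV reviews earlier approaches. Section V presents the algorithms and proves them correct, and Section VI derives the running times.

## II. The Model

Spins $S_i=\pm1$ occupy an $L\times L$ torus, $L\ge3$, with Hamiltonian
$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j .$$
Negating or zeroing a line of couplings gives antiperiodic or free boundaries, so these cases are included.

The dual graph $G=(V,E)$ is again an $L\times L$ torus. Each edge $e$ carries the coupling $J_e$ of the bond $\langle i,j\rangle$ it crosses, and we put $s_e=S_iS_j$. The set $D=\{e:s_e=-1\}$ is called a *cut*. With $J(D)=\sum_{e\in D}J_e$,
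$$\mathcal H=-\langle J,s\rangle=-J(E)+2J(D).\tag{1}$$

We draw $G$ as a square grid together with $L$ horizontal and $L$ vertical *wrap edges*. Let $h_1(D)$ and $h_2(D)$ be the parities of the numbers of horizontal and vertical wrap edges in $D$. Then $D$ is a cut if and only if it is Eulerian (all degrees even) and $h_1(D)=h_2(D)=0$.

We solve a slightly more general problem. An *instance* consists of a set $A\subseteq E$ and integer weights $w_e$ with $|w_e|\le W$, where $W\ge1$. Let
$$\mu=\min\{w(D):D\subseteq A\text{ a cut}\},\qquad \mu_e=\min\{w(D):e\in D\subseteq A\text{ a cut}\}.$$
A minimum over the empty family is $+\infty$.

## III. Preliminaries

### Cities and boxes

Every vertex of $G$ is expanded to a Kasteleyn city, a $K_4$ whose four vertices we call *terminals*. An edge $e\in E$ then joins two terminals $e',e''$ of neighboring cities.

We halve the square $\square$ recursively along its longer side until single cities remain. The resulting rectangles are the *boxes*. For a box $R$ we use the following notation.

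- $A(R)$ is the set of non-wrap edges of $A$ with both ends in $R$.
- The *seam* of $R$ consists of the edges of $A(R)$ that join its two children $R_1,R_2$.
- $\partial R$ is the set of terminals in $R$ that belong to edges of $A\setminus A(R)$.
- $I_R=\partial R_1\cup\partial R_2$ consists of $\partial R$ and the seam terminals. For a single city, $I_R=\partial R$.

Let $k_R=|I_R|$, let $\bar k_R$ be its value for $A=E$, and put
$$\kappa(A)=\sum_R k_R\,\bar k_R^{\,\omega-1}\ \ge\ \sum_R k_R^\omega .$$
The function $\kappa$ is additive over the edges of $A$. At depth $d$ there are at most $2^d$ boxes, each with $\bar k_R=O(L2^{-d/2})$. Hence $\kappa(E)=O(L^\omega)$.

### The defect energy

For $B\subseteq A$, let $m_B$ be the minimum weight of an Eulerian subset of $B$. Let $m_B(u,v)$ be the minimum weight of a subset whose odd vertices are exactly $u$ and $v$, with the convention $m_B(u,u)=m_B$.

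Fix an order of the wrap edges of $A$. Let $\mathcal B$ contain all sets $A(R)$, and all unions of $A(\square)$ with an initial segment of the wrap edges. In particular $A\in\mathcal B$. The *defect energy* of the instance is
$$\rho=W+\Delta+\max_{B\in\mathcal B}\ \max_{u,v}\ \bigl(m_B-m_B(u,v)\bigr),\qquad \Delta=\mu-m_A .\tag{2}$$
It bounds the energy that can be gained by changing the boundary condition or by inserting one open defect line. In particular,
$$m_A(u,v)\ge\mu-\rho\quad\text{for all }u,v.\tag{3}$$

### Kasteleyn matrices

We use the following classical result [9]. There is an explicit choice of signs for which the skew-symmetric matrix $K$, with entries $\pm1$ inside the cities and $K(e',e'')=\pm y_e$, satisfies
$$\operatorname{Pf}K=\pm\sum_{D\text{ Eulerian}}(-1)^{h_1(D)h_2(D)}\,y^D,\qquad y^D=\prod_{e\in D}y_e .$$
Other common conventions differ by negating wrap variables. Setting $y=0$ shows that every city has Pfaffian $\pm1$.

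For $q\in\{0,1\}^2$, obtain $K^q$ by multiplying the horizontal wrap variables by $(-1)^{q_1}$ and the vertical ones by $(-1)^{q_2}$. Summing over $q$ gives
$$\sum_q\operatorname{Pf}K^q=\pm4Z,\qquad Z=\sum_{D\text{ cut}}y^D.\tag{4}$$

Now keep only the cities of a box and a set $B$ of edges between them, and delete an even set $U$ of terminals. The resulting matrix $K'$ satisfies
$$\operatorname{Pf}K'=\sum_D\pm\,y^D .\tag{5}$$
The sum runs over all $D\subseteq B$ that use no terminal of $U$ and leave an even number of unused terminals in every city. To see this, group the perfect matchings by their edges between cities. The 0, 2 or 4 remaining terminals of a city contribute a factor $\pm1$.

By Cramer's rule for Pfaffians, an off-diagonal entry of $K'^{-1}$ is, up to sign, the Pfaffian with two further terminals deleted, divided by $\operatorname{Pf}K'$.

### Updating an inverse

We write $K[X,Y]$ for a submatrix and $K[Y]=K[Y,Y]$. Suppose that $K$ and $K'=K+\Lambda$ are invertible, where $\Lambda$ is supported on $Y\times Y$ and invertible there. The Woodbury identity gives
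$$K'^{-1}=K^{-1}-K^{-1}[\cdot,Y]\,C^{-1}K^{-1}[Y,\cdot],\tag{6}$$
where
$$C=\Lambda^{-1}+K^{-1}[Y],\qquad C^{-1}=\Lambda-\Lambda K'^{-1}[Y]\Lambda .$$
Suppose instead that $K'=K[\bar U]$ is invertible, where $\bar U$ is the complement of $U$. Then
$$K'^{-1}=K^{-1}[\bar U]-K^{-1}[\bar U,U]\,C^{-1}K^{-1}[U,\bar U],\tag{7}$$
where
$$C=K^{-1}[U],\qquad C^{-1}=K[U]-K[U,\bar U]K'^{-1}K[\bar U,U].$$
In both cases the algorithm inverts $C$ directly. The expressions for $C^{-1}$ serve only to bound its entries.

Finally, adding $\lambda$ to the entry $(e',e'')$ and $-\lambda$ to $(e'',e')$ multiplies the Pfaffian by
$$r=1-\lambda\,K^{-1}(e',e'').\tag{8}$$

### Truncated series

We compute with Laurent series in $t$ over a finite field $\mathbb F$ of characteristic three. The *order* of a series is its lowest exponent. The order of a matrix is the lowest order of an entry.

Smith forms are the usual tool for inverting such matrices [18]. We include a proof of the version we need.

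**Lemma 3.** *Let $C$ be a $k\times k$ matrix over $\mathbb F[[t]]$, known modulo $t^P$. In $\tilde O(k^\omega P)$ operations one can decide whether $C$ has an inverse of order $-a$ with $a<P$. If so, one obtains $a$, and $C^{-1}$ modulo $t^{P-2a}$.*

*Proof.* Treat the truncation of $C$ as a polynomial matrix. We compute $T,T'$, invertible over $\mathbb F[[t]]$, with $TCT'\equiv\operatorname{diag}(\Sigma,0)\pmod{t^P}$. Here $\Sigma$ is diagonal with entries $t^d$, $d<P$.

For $P=1$ this is fast Gaussian elimination [22]. Otherwise, solve the problem modulo $t^b$ with $b=\lceil P/2\rceil$. This brings $C$ to the form
$$\begin{pmatrix}\Sigma_1(I+tX)&t^bX_{12}\\ t^bX_{21}&t^bX_{22}\end{pmatrix},$$
where all exponents in $\Sigma_1$ are below $b$. Invert $I+tX$ by Newton iteration and remove it by a column operation. Since $t^b\Sigma_1^{-1}$ has no poles, block elimination clears the off-diagonal blocks and leaves $\operatorname{diag}(\Sigma_1,t^bC')$. Now recurse on $C'$ modulo $t^{P-b}$. There are two calls with half the precision and $\tilde O(k^\omega P)$ further operations, which gives the time bound.

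If a zero block remains, any inverse has order at most $-P$. Otherwise let $a$ be the largest exponent in $\Sigma$. Then $(TCT')^{-1}\equiv\Sigma^{-1}\pmod{t^{P-2a}}$. So $C^{-1}$ has order $-a$ and is congruent to $T'\Sigma^{-1}T$. ∎

## IV. Review of the Known Algorithmic Approaches

### Matching Methods

The reductions of Bieche et al. [3] and Barahona [4], and the smaller construction of Refs. [1, 2], solve the planar problem by matching. With separators they take time $O(L^3\log L)$ [5].

On the torus, matching computes $m_E$ instead of $\mu$. This is the extended ground state of Ref. [2], which is optimized over four boundary conditions. For symmetric continuous couplings it has the prescribed boundary condition with probability only $1/4$. The windowing method of Khoshbakht and Weigel [6] and the method of Glass and Feder [7] work well in practice but do not guarantee an optimum.

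### Pfaffian Methods and Their Limits

Saul and Kardar [10] and Galluccio, Loebl and Vondrák [11] compute the whole polynomial $Z$ for $y_e=t^{w_e}$. It can have $\Theta(WN)$ coefficients. Interpolating it therefore takes about $WL^{\omega+2}$ field operations, even with fast nested dissection [15]. For Gaussian couplings, the isolation argument of smoothed analysis [16] calls for rounding with $W$ at least of order $N$. This leads to $L^{\omega+4}$.

Blackman and Poulter [12] expand the Pfaffian around zero temperature. The work closest to ours is that of Thomas and Middleton [13], who extend Wilson's sampling method [14] to the torus. They process the four matrices in parallel, fix the boundary first, and then descend through a dissection, using multiprecision arithmetic at positive temperature.

We adopt their order of decisions. We also use lazy updates as in algebraic matching algorithms [15], and the recurrences of Ref. [19] for selected entries of an inverse. The new ingredients are the precision bound in terms of $\rho$ and the freezing scheme for real couplings.

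## V. The New Approach

### A. Integer Couplings

Put $y_e=x_et^{w_e}$ for $e\in A$ and $y_e=0$ otherwise. The $x_e$ are independent and uniform in $\mathbb F\setminus\{0\}$. Let $K_R$ be the matrix of the cities in $R$ with the edges $A(R)$, and let $\Gamma_R=K_R^{-1}[I_R]$.

> **Algorithm 1.** Minimum cut for integer weights.
>
> **Input:** an instance $(A,w)$ and, optionally, a threshold $\theta\ge\mu$.
>
> **Output:** an optimal cut and, if $\theta$ is given, the set $\{e\in A:\mu_e\le\theta\}$.
>
> 1. Compute all $\Gamma_R$, from the smallest boxes upward.
> 2. Insert the wrap edges, obtaining $p_q=\operatorname{Pf}K^q/\operatorname{Pf}K_\square$.
> 3. Delete each wrap edge in turn if the optimum is preserved.
> 4. Do the same on all seams, from the largest box downward. Output the surviving edges.
> 5. If $\theta$ is given, test $\mu_e\le\theta$ for every $e\in A$.

**Proposition 4.** *For any $\zeta\in(0,1)$, with probability at least $1-\zeta$, Algorithm 1 is correct and takes time $\tilde O(N+\kappa(A)\rho)$. Step 5 adds $\tilde O(\kappa(A)(\rho+\theta-\mu))$. The value of $\rho$ need not be known.*

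We first describe the steps in exact arithmetic, with the $x_e$ as indeterminates. Different sets $D$ then give different monomials. The order of a sum such as (4) or (5) is therefore the minimum weight of its terms.

#### 1. Sweeps

Steps 2 to 4 use a common routine. Given $k$ edges and the block of the current inverse on their terminals, it visits the edges in order. At each edge it evaluates (8) and decides whether to insert or delete that edge.

The routine is recursive. It processes the first half of the edges using the corresponding sub-block. It then applies all changes made there by one use of (6), which gives the current block for the second half. Finally it processes the second half. The recursion has depth $O(\log k)$, and a call on $j$ edges handles matrices of size $O(j)$.

#### 2. The five steps

*Step 1.* The matrix $K_R$ arises from $K_{R_1}\oplus K_{R_2}$ by inserting the seam. So (6) gives $\Gamma_R$ from $\Gamma_{R_1}$ and $\Gamma_{R_2}$.

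*Step 2.* For each $q$, a sweep inserts the wrap edges into $K_\square$. The product of the factors (8) is $p_q$. One use of (6) also gives $(K^q)^{-1}$ on the wrap terminals.

*Step 3.* We run four sweeps with common decisions. Let $r_q$ be the factor (8) for deleting the current edge. By (4), the deletion preserves the optimum exactly when $\sum_qp_qr_q$ has the same order as $\sum_qp_q$. In that case we delete the edge and replace $p_q$ by $p_qr_q$.

At the end, some optimal cut avoids all deleted edges. Each surviving edge lies in every optimal cut that avoids the edges deleted before it. Hence the survivors are exactly the wrap edges of an optimal cut.

*Step 4.* Call a pair $(R,U)$ with $U\subseteq\partial R$ *consistent* if some optimal cut $D^*$ uses exactly the terminals $U$ of $\partial R$. Step 3 provides a consistent pair for $R=\square$.

Let $K_{R,U}$ be $K_R$ with $U$ deleted. Any term of its expansion (5) can replace $D^*\cap A(R)$, because the result is Eulerian and has the same wrap edges. So the terms of minimum weight are exactly the replacements that give optimal cuts.

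Formula (7) gives $K_{R,U}^{-1}$ on the seam terminals from $\Gamma_R$. We sweep the seam and delete an edge exactly when $r$ has order zero. As in Step 3, the survivors form the seam part of an optimal solution. Together with $U$ they define consistent pairs for the two children, which can be solved independently. By induction, all survivors together form an optimal cut.

*Step 5.* We return to the matrices $K=K^q$ and the values $p_q$ of Step 2. Let $T_R$ be the set of all terminals in $R$, and let $O_R$ consist of the opposite ends of the edges at $\partial R$. The rows $T_R$ of $K$ are the sum of $K_R$ and a matrix $V_R$ supported on $\partial R\times O_R$. From $KK^{-1}=I$ we get
$$K^{-1}[T_R,\cdot]=K_R^{-1}\bigl(I[T_R,\cdot]-V_R\,K^{-1}[O_R,\cdot]\bigr).\tag{9}$$

Suppose that $K^{-1}[O_R]$ is known, as it is for $R=\square$. Using only $\Gamma_R$, equation (9) gives $K^{-1}[I_R,O_R]$. Skew-symmetry and a second use of (9) give $K^{-1}[I_R]$. Since $O_{R_1}$ and $O_{R_2}$ lie in $I_R\cup O_R$, we can descend to the children. Every edge is a wrap edge or lies on a seam, so we obtain all entries $K^{-1}(e',e'')$.

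By (4) and (8),
$$\sum_qp_q\,K^q(e',e'')\,(K^q)^{-1}(e',e'')=\pm\frac{4}{\operatorname{Pf}K_\square}\sum_{D\text{ cut},\ e\in D}y^D .\tag{10}$$
The order of this series is $\mu_e-m_{A(\square)}$. The order of $\sum_qp_q$ is $\mu-m_{A(\square)}$, and $\mu$ is known from Step 4. This decides whether $\mu_e\le\theta$.

#### 3. Random evaluation

The exact run just described depends only on the instance. It involves $O(N)$ Pfaffians and sums of Pfaffians: one for each box and a constant number for each edge. Unless such a series vanishes identically, its lowest coefficient is a nonzero polynomial in $x$ of degree at most $2N$.

Take $|\mathbb F|$ to be a sufficiently large constant times $N^2/\zeta$. By the Schwartz–Zippel lemma, none of these coefficients vanishes at the random point, with probability at least $1-\zeta$. We assume this event from now on. The numerical run then makes the same decisions as the exact run.

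#### 4. How many terms are needed

The Pfaffians may have order proportional to $WN$. The entries of the inverses have much smaller poles.

**Lemma 5.** *Every Kasteleyn matrix that is a current state of Algorithm 1 has an inverse of order at least $-\rho$.*

*Proof.* Consider an entry of the inverse whose terminals lie in the cities $u$ and $v$. We compare numerator and denominator in Cramer's rule, using (5).

In Steps 1, 2 and 5, the edge set is some $B\in\mathcal B$, or the matrix is a direct sum of two such matrices. The denominator has order $m_B$, and the numerator has order at least $m_B(u,v)$. Now apply (2).

In Step 3, an optimal cut is still present, so the denominator has order at most $\mu$. The numerator has order at least $m_A(u,v)$. Now apply (3).

In Step 4, there is an optimal cut $D^*$ that agrees with $U$ and avoids the deleted seam edges. The denominator has order at most $w(D^*\cap A(R))$. Let $D$ be a term of the numerator. Then $D\cup(D^*\setminus A(R))$ has odd vertices $u,v$, or is Eulerian if $u=v$. By (3),
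$$w(D)\ge\mu-\rho-w(D^*\setminus A(R))=w(D^*\cap A(R))-\rho .\qquad∎$$

The entries of $K$, $\Lambda^{\pm1}$ and $V_R$ have order at least $-W\ge-\rho$. Together with Lemma 5, the expressions following (6) and (7) show that each $C^{-1}$ has order at least $-O(\rho)$.

Consequently, one use of (6), (7) or (9) loses $O(\rho)$ terms of precision. For products this is immediate. For inverses it follows from Lemma 3 after clearing poles.

Each matrix is derived from the constant city matrices by a chain of only $O(\log L)$ such uses. Indeed, both the box hierarchy and the sweep recursion have logarithmic depth, and Step 4 restarts from the stored $\Gamma_R$ in every box. If we start modulo $t^P$, all matrices and all factors $r$ are therefore known modulo $t^{P-O(\rho\log L)}$.

It remains to treat the scalars $p_q$, which we store as a power of $t$ times a unit. Inserting a wrap edge $e=uv$ into $B$ gives a factor of order
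$$m_{B\cup\{e\}}-m_B=\min\{0,\ w_e+m_B(u,v)-m_B\}\in[-\rho,0].$$
An accepted deletion gives a factor of order in $[0,\Delta]$. So every factor has relative precision $P-O(\rho\log L)$. Multiplying power series does not reduce the relative precision, and the same bound holds for $p_q$.

The four $p_q$ have a common order, and the order of their sum exceeds it by at most $\Delta$. Thus $P=O(\rho\log L)$ decides all tests in Steps 3 and 4. For the tests (10), a further $\theta-\mu$ terms suffice.

The precision of a product is determined by the observed orders of its factors, and that of an inverse is reported by Lemma 3. The algorithm can therefore track its own precision. It doubles $P$ whenever the precision is exhausted or a test is undecided.

The work in a box is $\tilde O(k_R^\omega P)$. This includes the sweeps, because $\sum_j2^j(k/2^j)^\omega=O(k^\omega)$. Summing over the boxes proves Proposition 4. ∎

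### B. Real Couplings — Rounding and Freezing

Let $\gamma_i=2^{-i}/L$ and $\zeta_i=N^{-c}/(5(i+1)^2)$. In round $i$, each $J_e$ is rounded at random to one of its two neighboring multiples of $\gamma_i$, so that its mean is preserved. We write the result as $J^{(i)}=J+\eta^{(i)}$. Given $J$, all roundings are independent.

> **Algorithm 2.** Ground state for real couplings.
>
> **Input:** couplings $J$.
>
> **Output:** a ground state.
>
> 1. Compute a ground state $s^{(0)}$ of $J^{(0)}$ by Algorithm 1 with error $\zeta_0$. Put $A_0=E$.
> 2. For $i=1,2,\dots$:
>    - Put $w_e=J^{(i)}_es^{(i-1)}_e/\gamma_i$ and $\theta_i=\sqrt{|A_{i-1}|\ln(1/\zeta_i)}$.
>    - Run Algorithm 1 on $(A_{i-1},w)$ with threshold $\theta_i$ and error $\zeta_i$.
>    - Obtain $s^{(i)}$ by negating $s^{(i-1)}$ on the optimal cut.
>    - Put $A_i=\{e\in A_{i-1}:\mu_e\le\theta_i\}$. If $A_i=\emptyset$, return $s^{(i)}$.

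Negating $s^{(i-1)}$ on a cut $D$ changes the rounded energy by $2\gamma_iw(D)$. A bond is thus frozen when every excitation that changes it is too expensive.

To prove correctness, fix $J$ and one of its ground states $s^*$. We show by induction that $s^{(i)}$ agrees with $s^*$ outside $A_i$.

Let $D^*\subseteq A_{i-1}$ be the cut on which $s^*$ and $s^{(i-1)}$ differ. It is determined before $\eta^{(i)}$ is drawn. Each term of the sum below has mean zero and lies in an interval of length $\gamma_i$. By Hoeffding's inequality, except with probability $2\zeta_i^2$,
$$\Bigl|\sum_{e\in D^*}\eta^{(i)}_es^{(i-1)}_e\Bigr|\le\gamma_i\theta_i .\tag{11}$$

Optimality of $s^*$ gives $\sum_{e\in D^*}J_es_e^{(i-1)}\le0$. Hence $w(D^*)\le\theta_i$, and so $D^*\subseteq A_i$. The optimal cut has weight at most zero, so it also lies in $A_i$. This completes the induction.

If $A_i=\emptyset$, then $s^{(i)}=s^*$. The total failure probability is at most $\sum_i3\zeta_i\le N^{-c}$. This proves the first statement of Theorem 2, which makes no assumption on the couplings.

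## VI. Running Times

### A. Bimodal and Other Integer Couplings

The second bound below is a concentration argument of the type used by Wehr and Aizenman for interface energies [17].

**Lemma 6.** *For $A=E$ we always have $\rho\le(4L+1)W$. If, given the magnitudes, the signs are independent fair coins, then $\rho=O\bigl(W\sqrt{L\ln(L/\zeta)}\bigr)$ with probability at least $1-\zeta$.*

*Proof.* For $B\in\mathcal B$ let $\Phi(w)=m_B-w(B)/2$. This is the minimum of $\sum_{e\in B}w_e(\mathbf 1_{e\in D}-\frac12)$ over Eulerian $D\subseteq B$. Reversing one sign changes $\Phi$ by at most $W$.

If $m_B(u,v)$ is finite, then $B$ contains a $u$–$v$ path $\pi$ with at most $2L$ edges. Let $w^\pi$ be $w$ with the signs on $\pi$ reversed. The map $D\mapsto D\triangle\pi$ is a bijection from the Eulerian sets to the sets with odd vertices $u,v$. Moreover, $w(D\triangle\pi)=w(\pi)+w^\pi(D)$. Therefore
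$$m_B-m_B(u,v)=\Phi(w)-\Phi(w^\pi).$$

The right side is at most $2LW$. As a function of the signs on $\pi$, it is odd and has differences bounded by $2W$. By McDiarmid's inequality, it exceeds $z>0$ with probability at most $\exp(-z^2/(4LW^2))$.

The same argument bounds $\Delta$. Restrict the minimum in $\Phi$ to cuts, and let $\pi$ be a closed row, a closed column, or their union. A union bound over the $O(N^3)$ choices finishes the proof. ∎

Theorem 1 follows from Proposition 4, Lemma 6 and $\kappa(E)=O(L^\omega)$.

### B. Gaussian Couplings

Finer rounding increases the number of terms needed. We show that the sets $A_i$ shrink fast enough to compensate. For the analysis, we imagine that all couplings are rounded in every round.

Let $f(J)=\max_s\langle J,s\rangle$, where $s$ runs over the spin configurations. Let $\operatorname{exc}(J,s)=f(J)-\langle J,s\rangle$ be the excitation energy of $s$. We will use that, as a function of one coordinate $z$, $f$ equals $|z-z_0|$ plus a constant, where $z_0$ and the constant depend only on the other coordinates.

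#### 1. The effect of rounding

The set $A_i$ depends on $J$, so conditioning on it would destroy the independence of the couplings. We avoid this by using a quantity defined on the full lattice,
$$\xi_i=\operatorname{exc}\bigl(J+2\eta^{(i)},\,s^*\bigr)\ge0 .$$

**Lemma 7.** *We have $\mathbb E\,\xi_i\le8\gamma_i^2N$. If Algorithm 2 has not failed up to and including round $i$, then*
$$\operatorname{exc}(J^{(i)},s^*)\le\xi_i/2,\qquad\operatorname{exc}(J,s^{(i)})\le\xi_i .$$

*Proof.* We drop the index $i$ from $\eta$, $\gamma$ and $\xi$. Since $\mathbb E\langle\eta,s^*\rangle=0$, we have $\mathbb E\,\xi=\mathbb E[f(J+2\eta)-f(J)]$.

Add the noise to one coordinate at a time. Given $J_e$ and the other coordinates, the mean change is zero unless $|J_e-z_0|<2\gamma$. In that case it is at most $2\gamma$. The Gaussian density is below $1/2$, so this event has probability at most $2\gamma$. Summing over the $2N$ bonds gives the first claim.

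Convexity gives $2f(J+\eta)\le f(J)+f(J+2\eta)$. Together with $f(J)=\langle J,s^*\rangle$, this is the second claim.

Finally, $s^*$ is feasible in round $i$, so $\langle J+\eta,s^{(i)}\rangle\ge\langle J+\eta,s^*\rangle$. Hence
$$f(J+2\eta)\ge2\langle J+\eta,s^{(i)}\rangle-\langle J,s^{(i)}\rangle\ge\langle J+2\eta,s^*\rangle+\operatorname{exc}(J,s^{(i)}).\qquad∎$$

#### 2. The number of unfrozen bonds

Put
$$\ell=\ln(N/\delta),\qquad M=c_1\ell/\delta,\qquad Q=c_2M\ell,\qquad \epsilon_i=Q\gamma_i^2N,$$
with sufficiently large constants $c_1,c_2$. Let $n=O(\ell)$ be the first index with $\gamma_n\le1/(QN)$. For $i\le n$ we have $\gamma_i\le2\epsilon_i$.

Let $\hat A_i$ be the set of edges $e$ for which both values of $s_e$ occur among the configurations with $\operatorname{exc}(J^{(i)},s)\le\epsilon_i$. Membership requires $|J^{(i)}_e-z_0|\le\epsilon_i/2$, where $z_0$ is independent of $J_e$. Therefore
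$$\Pr[e\in\hat A_i]\le\epsilon_i/2+\gamma_i\le3\epsilon_i\qquad(i\le n).$$
In particular, $\Pr[\hat A_n\ne\emptyset]\le6N\epsilon_n\le6/Q$.

Let $\bar\rho_i$ be the defect energy of the full instance $(E,J^{(i)}/\gamma_i)$. Its signs are symmetric, and its weights are $O(\sqrt\ell/\gamma_i)$ except with probability $\delta/10$.

We now apply Markov's inequality, the additivity of $\kappa$, and Lemmas 6 and 7. With probability at least $1-\delta$, we have $\hat A_n=\emptyset$ and, for all $i\le n$,
$$\xi_i\le M\gamma_i^2N,\quad|\hat A_i|\le M\epsilon_iN,\quad\kappa(\hat A_i)\le M\epsilon_iL^\omega,\quad\bar\rho_i=\tilde O(\sqrt L/\gamma_i).\tag{12}$$
Assume these events, and assume that Algorithm 2 does not fail.

We claim that $A_i\subseteq\hat A_i$ for $1\le i\le n$. By induction, $|A_{i-1}|\le M\epsilon_{i-1}N=4M\epsilon_iN$. This also holds for $i=1$, because $\epsilon_0=Q$. It follows that
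$$\gamma_i^2\theta_i^2\le\frac{4M\ln(1/\zeta_i)}{Q}\,\epsilon_i^2\le\frac{\epsilon_i^2}{64}.$$

Let $a_i=\operatorname{exc}(J^{(i)},s^{(i-1)})$. By Lemma 7, (11) and (12),
$$
\begin{aligned}
a_i&=\operatorname{exc}(J^{(i)},s^*)+\operatorname{exc}(J,s^{(i-1)})+\langle\eta^{(i)},s^*-s^{(i-1)}\rangle\\
&\le\xi_i/2+\xi_{i-1}+2\gamma_i\theta_i\ \le\ \tfrac92M\gamma_i^2N+\epsilon_i/4\ \le\ \tfrac34\epsilon_i .
\end{aligned}
$$

If $e\in A_i$, some configuration differs from $s^{(i-1)}$ at $e$ and has excitation energy at most $a_i+2\gamma_i\theta_i\le\epsilon_i$. So $e\in\hat A_i$, as claimed. Since $\hat A_n=\emptyset$, the algorithm stops by round $n$.

#### 3. The cost of a round

Let $\bar w=J^{(i)}/\gamma_i$, let $\bar\mu$ be its minimum cut weight on $E$, and let $D_0$ be the cut of $s^{(i-1)}$. The weights of round $i$ satisfy
$$w(D)=\bar w(D\triangle D_0)-\bar w(D_0),\qquad \bar w(D_0)=\bar\mu+a_i/(2\gamma_i).$$
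Apply (3) to the full instance. Every set $D$ with at most two odd vertices then has
$$w(D)\ge-\bar\rho_i-a_i/(2\gamma_i).$$
On the other hand, $\mu\le0$ and all $m_B\le0$, since the empty set is feasible. Thus in round $i$
$$\rho+\theta_i-\mu=O(\bar\rho_i+\epsilon_i/\gamma_i).$$

By (12), $\kappa(A_{i-1})=O(L^\omega\min\{1,M\epsilon_i\})$. We also have
$$\frac{\min\{1,M\epsilon_i\}}{\gamma_i}\le\frac{\sqrt{M\epsilon_i}}{\gamma_i}=L\sqrt{MQ},\qquad\frac{\epsilon_i}{\gamma_i}=Q\gamma_iN\le QL .$$
By Proposition 4, round $i$ takes time
$$\tilde O\bigl(L^\omega(L^{3/2}\sqrt{MQ}+QL)\bigr)=\tilde O(L^{\omega+3/2}/\delta).$$
The initial step takes $\tilde O(L^\omega\bar\rho_0)=\tilde O(L^{\omega+3/2})$, and there are $O(\ell)$ rounds. This proves Theorem 2. ∎

## VII. Conclusions

Kasteleyn cities yield exact ground states on the torus in subquadratic time for both standard coupling distributions. The cost is that of nested dissection multiplied by a defect energy. For symmetric $\pm J$ samples, the resulting bound is even below the $O(L^3\log L)$ of the planar separator algorithms.

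The results have limits. Both algorithms have a small error probability, which the user can choose. For real couplings, the time bound holds with probability about $1-\delta$ over Gaussian samples, and it is not a worst-case bound. The stated exponents rely on fast matrix multiplication. With the ordinary product, the three bounds become $L^{7/2}$, $WL^4$ and $L^{9/2}$. We have not implemented the algorithms and make no claim about their practical speed.

Numerical work indicates that domain-wall energies are far smaller than the bound $\sqrt L$ of Lemma 6 [6]. The algorithms adapt to the actual value of $\rho$, so a sharper estimate of the defect energy would improve the bounds directly.
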